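\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Exact Seshadri constants of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Seshadri constant $\eps$ of the Jacobian of an arbitrary smooth curve
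$C$ of genus $g\ge2$ is equal to a nef threshold on the surface $C\times C$ whenever
$\eps\le\frac12\sqrt{3g}$. (One always has $\eps\le\sqrt g$.) In this range $\eps$ is
rational and is computed by a self-correspondence of $C$. We deduce a closed formula for
highly ramified covers of curves of any genus, and we prove that every rational number
$q\ge2$ is the Seshadri constant of a Jacobian.

The main tool is a rank two bundle on $\Gamma\times C\times C$, where $\Gamma$ is a
curve in the Jacobian. It is obtained by gluing two line bundles along a reducible
divisor, and its discriminant compares the degree of $\Gamma$ with its multiplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $C$ be a smooth connected complex projective curve of genus $g\ge2$, and let
$(J,\Theta)$ be its principally polarized Jacobian. The Seshadri constant $\eps$ of $J$
is the infimum of the ratios $\Theta\cdot\Gamma/\mult_0\Gamma$ over all irreducible
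curves $\Gamma\subset J$ through the origin. Lazarsfeld \cite{La} proved that
$\eps\le\sqrt g$, and that $\eps\le gd/(g+d-1)$ if $C$ is a $d$-sheeted cover of $\PP^1$.
He obtained both bounds by looking only at the difference surface $C-C\subset J$. This
surface defines a nef threshold $\sigma$ on $C\times C$ (Definition~\ref{D:sigma}), and
what his argument really shows is that $\eps\le\sigma$.

To compute $\eps$ one must also control the curves outside $C-C$. This has been done for
$g\le4$ and for hyperelliptic and bielliptic curves by Steffens \cite{St}, Bauer and
Szemberg \cite{BaSz}, Kong \cite{Ko} and Debarre \cite{De}. In all these cases
$\eps\le2$, and for all other curves $\eps>2$ \cite[Theorem~7]{De}. There is also a lower
bound in terms of periods \cite{La}, which for Jacobians is at most of order $\log g$
\cite{BuSa}. See \cite[\S7]{Gr} for a survey.

We prove that
$$
        \eps\ =\ \sigma \qquad\text{whenever}\qquad \eps\ \le\ \tfrac12\sqrt{3g}.
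$$
No generality assumption is made on $C$. The equality holds, for instance, for every
curve with $g\ge\frac43\gon(C)^2$, where $\gon(C)$ is the gonality. It replaces a problem
on a variety of dimension $g$ by a problem on a surface, and it shows that $\eps$ is
rational and is attained by a curve in $C-C$.

As an application we compute $\eps$ for highly ramified covers of a curve of arbitrary
genus (Theorem~\ref{T:cover}). It follows that every rational number $q\ge2$ is the
Seshadri constant of a principally polarized abelian variety, and even of a Jacobian.

We do not prove that $\eps=\sigma$ for all curves. Our results leave open the possibility
that $\frac12\sqrt{3g}<\eps<\sigma\le\sqrt g$. This window shrinks as the gonality grows:
we show that $\sigma^2-\eps^2<g^2/(\gon(C)-1)^2$ for every curve.

The idea of the proof is as follows. A curve $\Gamma\to J$ gives a family of line bundles
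$\xi\boxtimes\xi^{-1}$ on $C\times C$, that is, a line bundle on
$\Gamma\times C\times C$. It is trivial along the diagonal of $C\times C$, and it is
trivial over the points of $\Gamma$ which map to the origin. By a Mayer--Vietoris
sequence it is trivial on the union of these two divisors, so we can glue it to the
structure sheaf along this union. If $\Gamma$ violates the inequality $\eps\ge\sigma$,
the resulting rank two bundle violates Bogomolov's inequality. In the range above, the
destabilizing subsheaf forces $\Gamma$ to lie in a difference variety $C_r-C_r$ with
$r\le\sigma$. On such a variety the inequality can be checked directly.

This use of Bogomolov's theorem follows the method of Reider \cite{Re}, and the step from
semistability on one fiber to an inequality on the total space is the relative Bogomolov
inequality, see Moriwaki \cite{Mo}. The computation on $C_r-C_r$ is akin to Mumford's
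gap principle \cite{Mu}.

The results are stated in Section~\ref{S:main}, where they are all deduced from
Theorem~\ref{T:main}. Section~\ref{S:glue} contains the construction of the bundle, and
Section~\ref{S:diff} treats curves in difference varieties. Theorem~\ref{T:main} is
proved in Section~\ref{S:proof}.

\section{Main results}\label{S:main}

Throughout the paper $C$ is a smooth connected complex projective curve of genus
$g\ge2$, and $J=\Pic^0(C)$. Numerical equivalence is denoted by $\equiv$.

\subsection{The Seshadri constant}\label{SS:sesh}
By a {\em test curve} we mean a nonconstant morphism $u:\Gamma\to J$ from a smooth
connected projective curve. Let $D=u^{-1}(0)$ be the scheme-theoretic fiber over the
origin, and put
$$
        e\ =\ \deg u^*\Theta,\qquad m\ =\ \deg D.
$$
If $u$ is the normalization of a curve in $J$, then $m$ is the multiplicity of that curve
at the origin. A finite base change multiplies $e$ and $m$ by its degree. Hence $\eps$ is
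the largest number such that $e\ge\eps m$ for all test curves. It is known that
$\eps\ge1$ \cite{Na}.

\subsection{The difference surface}\label{SS:surface}
Put $S=C\times C$. Let $f_1$ and $f_2$ be the classes of $\{x\}\times C$ and
$C\times\{y\}$, let $f=f_1+f_2$, and let $\Delta$ be the diagonal. Then
$$
        f^2=2,\qquad f\cdot\Delta=2,\qquad \Delta^2=2-2g.
$$
The difference map $s:S\to J$, $(x,y)\mapsto\cO_C(x-y)$, contracts $\Delta$ to the origin
and satisfies $s^*\Theta\equiv(g-1)f+\Delta$, see \cite{La}. For a real number $t$ set
$$
        \omega_t\ =\ s^*\Theta-t\Delta\ \equiv\ (g-1)f-(t-1)\Delta .
$$
We have
\begin{equation}\label{E:omega}
        \omega_t\cdot f_i=g-t,\qquad \omega_t\cdot\Delta=(2g-2)t,\qquad
        \omega_t^2=(2g-2)(g-t^2).
\end{equation}

\begin{Def}\label{D:sigma}
The number $\sigma=\sigma(C)$ is the largest $t$ for which $\omega_t$ is nef.
\end{Def}

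Since $\omega_1$ is ample, $\sigma>1$ and $\omega_t$ is ample for $1\le t<\sigma$. If
$T\ne\Delta$ is an irreducible curve in $S$, then $s$ makes the normalization of $T$ a
test curve with $m\ge T\cdot\Delta$. Therefore $\omega_\eps$ is nef. If $C$ has a map of
degree $d$ to $\PP^1$, then the class $df-\Delta$ is effective. Together with
\eqref{E:omega} these observations give Lazarsfeld's bounds:
\begin{equation}\label{E:upper}
        \eps\ \le\ \sigma\ \le\ \sqrt g,\qquad\qquad
        \sigma\ \le\ \frac{gd}{g+d-1}\ <\ d .
\end{equation}
In particular, $\sigma<\gon(C)$. Our basic result is the following converse to the
inequality $\eps\le\sigma$.

\begin{Thm}\label{T:main}
Put $\rho=\max\{2\lfloor\sigma\rfloor+1,\ \gon(C)-1\}$. Then either $\eps=\sigma$, or
\begin{equation}\label{E:main}
        \rho^2\,(g-\eps^2)\ \le\ g\,(\eps-1)^2 .
\end{equation}
\end{Thm}

The proof is given in Section~\ref{S:proof}. The function $\rho^2(g-t^2)-g(t-1)^2$ is
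strictly decreasing for $t\ge1$. So the theorem yields a criterion which does not involve
the Jacobian:
\begin{equation}\label{E:crit}
        \rho^2(g-\sigma^2)\ \ge\ g(\sigma-1)^2\qquad\Longrightarrow\qquad \eps=\sigma .
\end{equation}
It also has the following simpler consequences.

\begin{Thm}\label{T:exact}
{\rm (a)} Suppose that $\eps\le\frac12\sqrt{3g}$. This holds if
$\sigma\le\frac12\sqrt{3g}$, and in particular if $g\ge\frac43\gon(C)^2$. Then
\begin{equation}\label{E:exact}
        \eps\ =\ \sigma\ =\ 1+(g-1)\,\min_T\frac{T\cdot f}{T\cdot\Delta},
\end{equation}
where $T$ runs over the irreducible curves in $C\times C$ with $T\cdot\Delta>0$. The
minimum is attained, so $\eps$ is rational.

{\rm (b)} For every curve $C$,
$$
        \eps\ \ge\ \min\Big\{\sigma,\ \tfrac12\sqrt{3g}\Big\}\ \ge\ \tfrac{\sqrt3}2\,\sigma
        \qquad\text{and}\qquad
        \sigma^2-\eps^2\ <\ \frac{g^2}{(\gon(C)-1)^2}.
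$$
\end{Thm}

\begin{proof}
Assume that $\eps<\sigma$. Then the left hand side of \eqref{E:main} is positive, so
$\eps>1$. Since $\rho>2\sigma-1>2(\eps-1)$, we get $4(g-\eps^2)<g$, that is,
$\eps>\frac12\sqrt{3g}$. Moreover $\sigma^2-\eps^2\le g-\eps^2<g^2/\rho^2$. This proves
(b) and the first equality in \eqref{E:exact}.

By definition, $\sigma$ is the infimum of the numbers
$1+(g-1)(T\cdot f)/(T\cdot\Delta)$. In case (a) the class $\omega_\sigma$ is nef and not
ample, and $\omega_\sigma^2>0$. By Nakai's criterion for real classes
\cite[Theorem~2.3.18]{PAG} there is an irreducible curve $T$ with
$\omega_\sigma\cdot T=0$. This curve attains the infimum.
\end{proof}

\begin{Rem}\label{R:lower}
1. Part (b) turns nef classes on $C\times C$ into lower bounds for $\eps$. If $A$ is a
very ample line bundle of degree $n$ on $C$, then $(A\boxtimes A)(-\Delta)$ is globally
generated, so $\sigma\ge1+(g-1)/n$. For example, the Jacobian of every smooth plane curve
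of degree $n\ge4$ has $\eps\ge(n-1)/2>\sqrt{g/2}$.

2. For every curve of maximal gonality $\lfloor(g+3)/2\rfloor$ we obtain
$\sigma^2-\eps^2<4$. For a very general curve of genus $g\ge10$ one has $\sigma=\sqrt g$:
Ciliberto and Kouvidakis \cite{CK} derived this from Nagata's conjecture, which is proved
in \cite{OAI}. In that case, therefore, $\sqrt{g-4}<\eps\le\sqrt g$. These two references
are not used elsewhere in the paper.
\end{Rem}

\subsection{Branched covers}\label{SS:covers}
Let $\pi:C\to B$ be a morphism of degree $d\ge2$ onto a smooth curve of genus $h\ge0$,
and let $b=2g-2-d(2h-2)$ be the degree of its ramification divisor. We assume that {\em
the monodromy group of $\pi$ is transitive on unordered pairs of sheets}. This is
automatic for $d\le3$.

\begin{Thm}\label{T:cover}
If $b\ge2d(d-1)(h+1)$, then
\begin{equation}\label{E:cover}
        \sigma\ =\ d+\frac{2d(d-1)(h-1)}{b}.
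\end{equation}
If, in addition, $g\ge\frac43(d+1)^2$, or if the inequality in \eqref{E:crit} holds, then
the Seshadri constant $\eps$ is given by the same formula.
\end{Thm}

\begin{proof}
For $h=0$ the computation of $\sigma$ goes back to Kouvidakis \cite{Kou}, and we follow
his argument. Consider the effective divisor $T=(\pi\times\pi)^*\Delta_B-\Delta$, where
$\Delta_B$ is the diagonal of $B\times B$. It satisfies $T\cdot f=2(d-1)$ and
$T\cdot\Delta=b$. By the assumption on the monodromy, $T$ is either irreducible or the
union of two curves exchanged by the involution $(x,y)\mapsto(y,x)$.

Let $f_B$ be the sum of the two fiber classes on $B\times B$. The class
$\eta=(h+1)f_B-\Delta_B$ is nef. Indeed, it is zero for $h=0$, and for $h\ge1$ it is the
pullback of the theta class under the sum map $B\times B\to\Pic^2(B)$. Put
$\kappa=b/(2d-2)$, so that $\kappa\ge d(h+1)$. Then
$$
        \kappa f-\Delta\ \equiv\ T+(\pi\times\pi)^*\eta+\big(\kappa-d(h+1)\big)f .
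$$
This class is nonnegative on every curve which is not a component of $T$. It is symmetric
and orthogonal to $T$, hence orthogonal to each component of $T$. So it is nef and not
ample, which means that $\sigma=1+(g-1)/\kappa$. This is \eqref{E:cover}.

Finally, \eqref{E:cover} shows that $\sigma<d+1$. The last assertion now follows from
Theorem~\ref{T:exact}(a) and from \eqref{E:crit}.
\end{proof}

\begin{Cor}\label{C:values}
Every rational number $q\ge2$ is the Seshadri constant of a Jacobian of arbitrarily large
dimension.
\end{Cor}

\begin{proof}
Write $q=d+a/n$ with integers $d\ge2$ and $0\le a<n$. For an integer $k\ge2$ put $h=1+ak$
and $b=2d(d-1)nk$. Then $b\ge2d(d-1)(h+1)$. Every curve of genus $h$ has a cover of degree
$d$ with $b$ simple branch points and with monodromy group $S_d$. To obtain one, let the
handles act trivially, choose $b/2$ transpositions which generate $S_d$, and use each of
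them at two consecutive branch points. The right hand side of \eqref{E:cover} equals $q$,
and $g\to\infty$ as $k\to\infty$. So $\eps=q$ for all large $k$.
\end{proof}

\subsection{Example}\label{SS:example}
Let us work out the criterion \eqref{E:crit} for a cover of $\PP^1$ as in
Section~\ref{SS:covers}. Here $b=2(g+d-1)$, and the first hypothesis of
Theorem~\ref{T:cover} reads $g\ge(d-1)^2$. Under this hypothesis $\sigma=gd/(g+d-1)$ lies
in $[d-1,d)$, so $\rho=2d-1$. Furthermore,
$$
        g-\sigma^2=\frac{g(g-1)\big(g-(d-1)^2\big)}{(g+d-1)^2},\qquad
        \sigma-1=\frac{(g-1)(d-1)}{g+d-1}.
$$
Substituting into \eqref{E:crit} we find that
$$
        \eps\ =\ \frac{gd}{g+d-1}\qquad\text{as soon as}\qquad
        g\ \ge\ \frac{4(d-1)^3}{3d-2}.
$$
For $d=2$ this recovers the value $2g/(g+1)$ of \cite{St,BaSz,Ko,De} for hyperelliptic
curves of every genus. For $d=3$ it gives $\eps=3g/(g+2)$ for every trigonal curve of
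genus $g\ge5$. For $d=4$ and $d=5$ it applies when $g\ge11$ and $g\ge20$, respectively.

\section{The gluing construction}\label{S:glue}

We fix a test curve $u:\Gamma\to J$ and keep the notation $D$, $e$, $m$ of
Section~\ref{SS:sesh}. Our goal is a rank two bundle on $\Gamma\times S$ whose
discriminant detects the sign of $e-tm$. We first recall how to express $e$ as an
intersection number.

\begin{Lem}\label{L:square}
Let $\cM$ be a line bundle on $\Gamma\times C$ whose restriction to $\{p\}\times C$ is
isomorphic to $u(p)$ for every $p\in\Gamma$. Then $c_1(\cM)^2=-2e$.
\end{Lem}

\begin{proof}
Let $A$ be the pullback to $\Gamma\times C$ of a line bundle of degree $g-1$ on $C$. The
theta divisor in $\Pic^{g-1}(C)$ is cut out by a section of the inverse of the
determinant of cohomology. Hence the derived direct image of $\cM\otimes A$ on $\Gamma$
has degree $-e$. By the Grothendieck--Riemann--Roch theorem this degree is
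$\frac12c_1(\cM)^2$, because $2c_1(A)$ is numerically equivalent to the relative
canonical class.
\end{proof}

\subsection{The bundle}\label{SS:bundle}
Let $\cM$ be the pullback under $u\times\mathrm{id}$ of a Poincar\'e bundle on
$J\times C$. The restriction of $u$ to the scheme $D$ factors through the reduced point
$0\in J$. Therefore $\cM|_{D\times C}$ has a nowhere vanishing section $\tau$. Let
$\cM_1,\cM_2$ and $\tau_1,\tau_2$ be the pullbacks of $\cM$ and $\tau$ under the two
projections $\Gamma\times S\to\Gamma\times C$, and set
$$
        \cL=\cM_1\otimes\cM_2^{-1},\qquad
        W_1=\Gamma\times\Delta,\qquad W_2=D\times S,\qquad W=W_1+W_2 .
$$
The divisors $W_1$ and $W_2$ have no common component, so there is a Mayer--Vietoris
exact sequence
$$
        0\to\cO_W\to\cO_{W_1}\oplus\cO_{W_2}\to\cO_{D\times\Delta}\to0 .
$$
The bundle $\cL$ is canonically trivial on $W_1$, and $\tau_1/\tau_2$ trivializes it on
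$W_2$. These trivializations agree on the scheme $D\times\Delta$. Hence they define an
isomorphism $\cL|_W\cong\cO_W$. Using it, we put
$$
        \cE\ =\ \ker\big(\cO_{\Gamma\times S}\oplus\cL\to\cO_W\big),
$$
where the map sends $(a_1,a_2)$ to $a_1|_W-a_2|_W$. The first projection gives an exact
sequence
\begin{equation}\label{E:ext}
        0\to\cL(-W)\to\cE\to\cO_{\Gamma\times S}\to0 .
\end{equation}
Thus $\cE$ is a vector bundle of rank two.

Similarly, for $\xi\in J$ the line bundle $L_\xi=\xi\boxtimes\xi^{-1}$ on $S$ is
canonically trivial on $\Delta$, and we set
\begin{equation}\label{E:Exi}
        E_\xi\ =\ \ker\big(\cO_S\oplus L_\xi\to\cO_\Delta\big).
\end{equation}
This is a rank two bundle with $c_1(E_\xi)\equiv-\Delta$.

\begin{Lem}\label{L:fiber}
If $p\in\Gamma$ and $u(p)\ne0$, then $\cE|_{\{p\}\times S}\cong E_{u(p)}$.
\end{Lem}

\begin{proof}
Over a neighborhood of $p$ the divisor $W$ coincides with $W_1$, which is flat over
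$\Gamma$. So the formation of the kernel commutes with restriction to $\{p\}\times S$.
\end{proof}

\begin{Lem}\label{L:disc}
For every real $t$, with $\omega_t$ pulled back to $\Gamma\times S$,
$$
        \big(c_1(\cE)^2-4c_2(\cE)\big)\cdot\omega_t\ =\ 4(g-1)(tm-e).
$$
\end{Lem}

\begin{proof}
Put $\ell=c_1(\cL)$. By \eqref{E:ext}, $c_1(\cE)=\ell-W$ and $c_2(\cE)=0$. Since $\cL$ is
trivial on $W$, we have $\ell\cdot W\cdot\omega_t=0$ and $\ell^2\cdot W_1=0$.

The restrictions of $\cL$ to $\Gamma\times C\times\{y\}$ and to
$\Gamma\times\{x\}\times C$ are $\cM$ and $\cM^{-1}$, up to line bundles pulled back from
$\Gamma$. By Lemma~\ref{L:square}, $\ell^2\cdot f_1=\ell^2\cdot f_2=-2e$. It follows that
$\ell^2\cdot\omega_t=-4(g-1)e$.

Finally, $W_1^2\cdot\omega_t=0$ because all three factors come from the surface $S$, and
$W_2^2=0$. Hence $W^2\cdot\omega_t=2m\,(\Delta\cdot\omega_t)=4(g-1)tm$ by
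\eqref{E:omega}. Adding the terms proves the lemma.
\end{proof}

\section{Curves in difference varieties}\label{S:diff}

Let $C_r$ be the $r$-th symmetric product of $C$, and let $C_r-C_r\subset J$ be the set
of classes of differences of two effective divisors of degree $r$. These closed subsets
contain the origin, increase with $r$, and are stable under $\xi\mapsto\xi^{-1}$.

\begin{Prop}\label{P:diff}
If the image of a test curve lies in $C_r-C_r$ for some integer $r\le\sigma$, then
$e\ge\sigma m$.
\end{Prop}

\begin{proof}
Take $r\ge1$ minimal. After a finite base change there are morphisms
$x_1,\dots,x_r,y_1,\dots,y_r:\Gamma\to C$ such that
$$
        u(p)\ =\ \cO_C\Big(\sum x_i(p)-\sum y_j(p)\Big),\qquad p\in\Gamma .
$$
Let $X$ and $Y$ be the sums of the graphs of the $x_i$ and of the $y_j$ in
$\Gamma\times C$. By the minimality of $r$ they have no common component.
Lemma~\ref{L:square} gives
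\begin{equation}\label{E:eXY}
        e\ =\ X\cdot Y-\tfrac12\,(X^2+Y^2).
\end{equation}

We claim that
\begin{equation}\label{E:XYm}
        X\cdot Y\ \ge\ rm .
\end{equation}
Indeed, $r<\gon(C)$ by \eqref{E:upper}. The scheme-theoretic fibers of the Abel--Jacobi
map $C_r\to\Pic^r(C)$ are complete linear systems, so this map is a closed embedding. The
two morphisms $\Gamma\to C_r$ defined by $X$ and $Y$ agree on the scheme $D$ after
composition with this embedding. Hence they agree on $D$, which means that
$X\cap(D\times C)=Y\cap(D\times C)$. This scheme has length $rm$ and is contained in the
finite scheme $X\cap Y$, whose length is $X\cdot Y$. This proves \eqref{E:XYm}.

Put $\kappa=(g-1)/(\sigma-1)$, so that $\kappa f-\Delta$ is nef on $S$. For two morphisms
$v,w:\Gamma\to C$, the intersection number $[v,w]$ of their graphs is the degree of the
pullback of $\cO_S(\Delta)$ under $(v,w):\Gamma\to S$. Therefore
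$$
        [v,w]\ \le\ \kappa\,(\deg v+\deg w),\qquad\quad
        [v,v]\ =\ -2\kappa(\sigma-1)\deg v .
$$
Let $a=\sum\deg x_i+\sum\deg y_j$. Summing over pairs of graphs we obtain
$$
        X\cdot Y\ \le\ \kappa ra,\qquad
        X^2+Y^2\ \le\ 2\kappa(r-1)a-2\kappa(\sigma-1)a\ =\ -2\kappa(\sigma-r)a .
$$
Since $r\le\sigma$, these inequalities together with \eqref{E:eXY} and \eqref{E:XYm} give
$$
        e\ \ge\ X\cdot Y+(\sigma-r)\kappa a\ \ge\ \frac{\sigma}{r}\,X\cdot Y\ \ge\ \sigma m .
$$
\end{proof}

\section{Unstable bundles. Proof of Theorem~\ref{T:main}}\label{S:proof}

It remains to treat test curves which are not covered by Proposition~\ref{P:diff}. We do
this by studying the stability of the bundles \eqref{E:Exi}.

\subsection{Two facts about stability}\label{SS:facts}
Let $E$ be a rank two bundle on a smooth complex projective surface, and let $\omega$ be
an ample rational class. The bundle $E$ is called {\em $\omega$-unstable} if it has an
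invertible subsheaf $A$ with $2c_1(A)\cdot\omega>c_1(E)\cdot\omega$, and {\em
$\omega$-semistable} otherwise. We use the following two theorems.

\smallskip
{\em Restriction theorem} (Mehta and Ramanathan \cite{MR}). If $E$ is
$\omega$-semistable, then there is a smooth connected curve $H$, numerically equivalent
to a positive multiple of $\omega$, such that $E|_H$ is semistable.

\smallskip
{\em Instability theorem} (Bogomolov \cite{Bo}, see also \cite{Re}). If
$c_1(E)^2>4c_2(E)$, then there are a line bundle $A$ and a homomorphism $A\to E$ with
finitely many zeros such that the class $2c_1(A)-c_1(E)$ has positive square and has
positive degree on every ample divisor.

\begin{Lem}\label{L:unstable}
Let $t$ be a rational number with $1<t<\sigma$, and let $u:\Gamma\to J$ be a test curve
with $e<tm$. Then $E_\xi$ is $\omega_t$-unstable for every nonzero $\xi\in u(\Gamma)$.
\end{Lem}

\begin{proof}
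Let $\xi=u(p)$, and suppose that $E_\xi$ is $\omega_t$-semistable. Choose a curve
$H\subset S$ as in the restriction theorem, and let $\cE'$ be the restriction of $\cE$ to
the surface $\Gamma\times H$. By Lemma~\ref{L:disc}, $c_1(\cE')^2>4c_2(\cE')$. Let
$A\to\cE'$ be given by the instability theorem.

The fiber $F=\{p\}\times H$ is nef and is not numerically trivial. By the Hodge index
theorem, $(2c_1(A)-c_1(\cE'))\cdot F>0$. The homomorphism $A|_F\to\cE'|_F$ is nonzero,
and $\cE'|_F\cong E_\xi|_H$ by Lemma~\ref{L:fiber}. So $E_\xi|_H$ is not semistable,
contrary to the choice of $H$.
\end{proof}

\begin{Lem}\label{L:numerics}
Let $t$ be a rational number with $1<t<\sigma$, and put $r=\lfloor\sigma\rfloor$. If
$E_\xi$ is $\omega_t$-unstable for some $\xi\notin C_r-C_r$, then
$$
        \rho^2(g-t^2)\ <\ g(t-1)^2 .
$$
\end{Lem}

\begin{proof}
The saturation of a destabilizing subsheaf is reflexive of rank one, hence invertible. So
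there is a line bundle $N$ on $S$ with
\begin{equation}\label{E:destab}
        2N\cdot\omega_t\ <\ \Delta\cdot\omega_t
\end{equation}
and a section of $E_\xi\otimes N$ with finitely many zeros. By \eqref{E:Exi}, this
section is a pair of sections $s_1\in H^0(N)$, $s_2\in H^0(N\otimes L_\xi)$ which agree
on $\Delta$.

\smallskip
{\em Step 1: two effective divisors.}
Suppose that $s_1$ and $s_2$ vanish on $\Delta$. One of them is nonzero, so $N-\Delta$ is
numerically equivalent to an effective divisor. Then
$N\cdot\omega_t\ge\Delta\cdot\omega_t>0$, which contradicts \eqref{E:destab}. Therefore
the zero schemes $G_1,G_2$ of $s_1,s_2$ are divisors not containing $\Delta$, and
$G_1\cap\Delta=G_2\cap\Delta$ as schemes. They have no common component, since
$E_\xi=\cO_S\oplus L_\xi$ away from $\Delta$. The finite scheme $G_1\cap G_2$ contains
$G_1\cap\Delta$, and so
\begin{equation}\label{E:NN}
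        N^2\ \ge\ N\cdot\Delta .
\end{equation}

Put $r_i=N\cdot f_i$ and $R=r_1+r_2-1$. The divisor $G_2-G_1$ represents $L_\xi$. Its
restriction to a general curve $C\times\{y\}$ represents $\xi$, and its restriction to a
general curve $\{x\}\times C$ represents $\xi^{-1}$. Hence $\xi\in C_{r_i}-C_{r_i}$ for
$i=1,2$. By the assumption on $\xi$, both $r_i$ are at least $r+1$. Thus
\begin{equation}\label{E:R1}
        R\ \ge\ 2\lfloor\sigma\rfloor+1 .
\end{equation}

\smallskip
{\em Step 2: an upper bound for $R$.}
Let $P=2N-\Delta$ and $\delta=\Delta-f$. Then $\delta\cdot f=0$, $\delta^2=-2g$,
$P\cdot f=2R$, and $P^2\ge2-2g$ by \eqref{E:NN}. Since
$\omega_t\equiv(g-t)f-(t-1)\delta$, the inequality \eqref{E:destab} says that
\begin{equation}\label{E:Pdelta}
        0\ <\ 2R\,(g-t)\ <\ (t-1)\,P\cdot\delta .
\end{equation}
The class $P-Rf$ is orthogonal to $f$, and its square is
$P^2-2R^2\ge-2(R^2+g-1)$. By the Hodge index theorem the intersection form is negative
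definite on $f^\perp$. The Cauchy--Schwarz inequality for $P-Rf$ and $\delta$ gives
$$
        (P\cdot\delta)^2\ \le\ 4g\,(R^2+g-1).
$$
Combining this with \eqref{E:Pdelta}, we get $R^2(g-t)^2<g(t-1)^2(R^2+g-1)$. Since
$(g-t)^2-g(t-1)^2=(g-1)(g-t^2)$, this is equivalent to
\begin{equation}\label{E:R2}
        R^2(g-t^2)\ <\ g(t-1)^2 .
\end{equation}

\smallskip
{\em Step 3: the gonality.}
Suppose that $2r_2<\gon(C)$. For general $y\in C$ the divisors cut out by $G_2-G_1$ on
$C\times\{y\}$ all represent $\xi$. If two of them were distinct, their difference would
be the divisor of a nonconstant function of degree at most $2r_2$. So they all coincide.
The divisors $G_1$ and $G_2$ are disjoint on a general curve $C\times\{y\}$, so each of
them cuts out a divisor independent of $y$. It follows that $G_1$ is a sum of fibers of
the two projections.

In this case $N\cdot\delta=0$ and $P\cdot\delta=2g$. As $t^2<g$, the inequality
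\eqref{E:Pdelta} gives $R<g(t-1)/(g-t)<t$, which contradicts \eqref{E:R1}. Hence
$2r_2\ge\gon(C)$, and in the same way $2r_1\ge\gon(C)$. Thus $R\ge\gon(C)-1$.

Together with \eqref{E:R1} this shows that $R\ge\rho$. The lemma now follows from
\eqref{E:R2}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Assume that $\eps\ne\sigma$. Then $1\le\eps<\sigma$ by \eqref{E:upper}. Let $t$ be any
rational number in $(\eps,\sigma)$, and choose a test curve $u:\Gamma\to J$ with $e<tm$.
By Proposition~\ref{P:diff}, its image contains a point $\xi$ outside $C_r-C_r$, where
$r=\lfloor\sigma\rfloor$. In particular $\xi\ne0$. By Lemma~\ref{L:unstable} the bundle
$E_\xi$ is $\omega_t$-unstable, and Lemma~\ref{L:numerics} gives
$\rho^2(g-t^2)<g(t-1)^2$. Letting $t$ tend to $\eps$, we obtain \eqref{E:main}.
\hfill$\square$

\end{document}
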